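\documentclass[12pt,aps,nofootinbib]{revtex4}
\usepackage{amsmath}
\renewcommand{\vec}[1]{\boldsymbol #1}
\DeclareMathOperator{\Trace}{Tr}

\begin{document}

\title{Onset of Polarisation in Imbalanced Fermi Superfluids:\\ A Truncation-Independent Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the chemical potential mismatch $\delta_c$ at which a two-component Fermi superfluid first becomes polarised at zero temperature. If the fermionic excitation has its minimum energy $\Delta$ at nonzero momentum, we show that $\delta_c<\Delta$ strictly, whatever the masses and the interaction between the excitations. The Sarma phase therefore cannot be reached by closing the gap. The inequality is proved in Hartree-Fock-Bogoliubov theory and derived, with fluctuations included, to all orders of the low-energy expansion. Near the splitting point we bound $\delta_c$ from both sides over all slowly varying flows, and find that both known transition lines are preempted by modulated states.
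\end{abstract}
\maketitle

Pairing between fermions with unequal Fermi surfaces is met in superconductors, in dense nuclear and quark matter and in cold atomic gases (see ref.~\cite{Sto} for a review). In each case one asks how large a mismatch the fully paired state can bear, and what replaces it.

Here we consider two species of nonrelativistic fermions in three dimensions at zero temperature. Let $\delta=(\mu_1-\mu_2)/2$, let $\delta_c$ be its value at the onset of polarisation, and let $\Delta$ be the energy of one excess fermion. Clearly $\delta_c\le\Delta$. If equality holds and the dispersion has its minimum at a momentum $k_0>0$, the excess fermions may fill a thin shell, which is the Sarma phase \cite{Sar}. At weak coupling the normal state already wins at $\Delta/\sqrt2$ \cite{CC}. At strong coupling Krippa \cite{Kri} used the functional renormalisation group (FRG) with a polynomial potential. He obtained $\delta_c=0.68\mu$ at unitarity, found $\delta_c<\Delta$ at all the couplings he studied, and concluded that there is no Sarma phase. An FRG calculation with the full potential gave $0.83\mu$ and a Sarma phase only on the BEC side \cite{Boe}, and a Luttinger-Ward calculation gave $1.09\mu$ \cite{FLZ}. Modulated states have been found in mean-field and density functional theory \cite{LO}. All these conclusions depend on a truncation or on a model functional.

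The analytic arguments against the Sarma phase rest on its negative superfluid density \cite{WY}. The closest to the present work is that of Son and Stephanov \cite{SS} (see also \cite{RSK}). Near the ``splitting point'', where $k_0\to0$, they showed that a state with a uniform supercurrent sets in below $\Delta$. These arguments treat the excess fermions as free, which is not a harmless assumption. At excess density $\nu$ the kinetic energy of a thin shell is only of order $\nu^3$. The interaction energy is of order $\nu^2$, the same as the gain from a supercurrent, so a repulsion might restore $\delta_c=\Delta$.

Our aim is to show that this never happens. We place the fermions on a narrow cap of the sphere $k=k_0$, where the Pauli principle suppresses their interaction, and then apply a Galilean boost. The first step is borrowed from work on Rashba electrons \cite{BRK}, and the second is the supercurrent mechanism of ref.~\cite{SS}. What has to be shown is that the long-range phonon exchange does not undo the gain. Phonon exchange can also bind two rotons in helium \cite{PF}, but we make no use of two-body binding. We then turn to the splitting point, where the bound becomes quantitative and improves on ref.~\cite{SS}.

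The species have masses $M_1$ and $M_2$, and we set $\hbar=1$. Let $K=H-\mu(N_1+N_2)$ with $\mu=(\mu_1+\mu_2)/2$. Let $e(\nu)$ be the lowest value of $K$ per unit volume at excess density $\nu=n_1-n_2\geq 0$, measured from its value at $\nu=0$. The grand potential is the minimum of $e(\nu)-\delta\nu$, so that
\begin{equation}
\delta_c=\inf_{\nu>0}\frac{e(\nu)}{\nu}.
\label{eq:dc}
\end{equation}
We assume that the state with $\nu=0$ is a homogeneous isotropic superfluid of mass density $\rho$. Its fermionic branch with $N_1-N_2=1$ has the dispersion $E(k)\simeq\Delta+(k-k_0)^2/2m^*$ with $k_0>0$. These are the exact parameters of the system, and their values will not be needed.

We need two properties of dilute states. First, take occupation numbers $n_{\vec k}\in\{0,1\}$ supported in a thin shell around $k=k_0$, and write $\int_{\vec k}=\int d^3\vec k/(2\pi)^3$. Then there is a trial state with $\nu=\int_{\vec k}n_{\vec k}$, momentum density $\vec P=\int_{\vec k}\vec k\,n_{\vec k}$, mass density $\rho+O(\nu)$ and energy density
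\begin{equation}
{\cal E}=\int_{\vec k}E(k)\,n_{\vec k}+\frac12\int_{\vec k}\int_{\vec k'}f(\vec k,\vec k')\,n_{\vec k}n_{\vec k'}+o(\nu^2).
\label{eq:landau}
\end{equation}
The limit is taken by shrinking the radial width of the occupied region at fixed angular range. Second, with $\vec q=\vec k'-\vec k$,
\begin{equation}
f(\vec k,\vec k')\le C\,\frac{(k-k')^2}{q^2}+F(q),\qquad F(q)\to0\quad\hbox{as}\quad q\to0,
\label{eq:fbound}
\end{equation}
where $C$ is a constant and $F$ is nondecreasing. The numerator is the difference of the moduli of the two momenta.

We first derive these properties for the fully interacting superfluid. We make the usual assumption that its low-energy modes are the phonon and the fermion, described by a local derivative expansion \cite{SS,SW}. (If several excess fermions bind below threshold, then $\delta_c<\Delta$ follows at once from a dilute gas of such clusters.) The general effective Hamiltonian is
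\begin{equation}
K_{\rm eff}=\int_{\vec k}E(k)\,\psi^\dagger_{\vec k}\psi_{\vec k}
+\int d^3x\left[\frac{\tilde n^2}{2\chi}+\frac{\rho}{2}\,\vec v_s^2+\tilde n\,{\cal A}+\vec v_s\cdot\vec J\right]+K_4+\dots
\label{eq:Keff}
\end{equation}
Here $\tilde n$ is the density fluctuation, $\chi=\partial n/\partial\mu$, and the superfluid velocity $\vec v_s$ is a gradient. The operators $\cal A$ and $\vec J$ are fermion bilinears with smooth kernels. At small momentum transfer these kernels tend to $g_n(k)$ and $g_v(k)\hat{\vec k}$, the direction being fixed by isotropy. The term $K_4$ is a short-range interaction of any sign and strength. The dots stand for terms with more gradients or more fields.

We dress the fermions by a unitary transformation, in the spirit of the theory of dilute $^3$He-$^4$He mixtures \cite{BBP}. Its generator is at most bilinear in $\psi$. It is chosen to remove all terms that create phonons from a state with no fermion, or with one fermion in the shell. In a thin enough shell $|E'(k)|\le c_s/2$, where $c_s$ is the speed of sound. Every energy denominator is then at least half the energy of the phonons involved. After the transformation a single fermion is an eigenstate with the exact energy $E(k)$.

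The trial state is the Slater determinant of dressed fermions, with no phonons and no uniform flow. The uniform part of $\tilde n$ is allowed to relax, since $\mu$ is fixed. Terms that still contain phonon operators have zero expectation value in this state. The state is variational, so no resummation of repeated fermion-fermion scattering is needed.

Consider the exchange of one phonon. The amplitudes for its emission in the transitions $\vec k\to\vec k'$ and $\vec k'\to\vec k$ are $\sqrt{c_sq/2}\,(A\mp B)$, where
\begin{equation}
A=\sqrt\chi\,g_n+O(q),\qquad
B=\frac{g_v}{\sqrt\rho}\,\frac{k'^2-k^2}{q\,|\vec k+\vec k'|}+O(q).
\label{eq:AB}
\end{equation}
We have used $\vec q\cdot(\vec k+\vec k')=k'^2-k^2$. With $\omega=E(k')-E(k)$, the second-order energy is
\begin{equation}
-\int_{\vec k}\int_{\vec k'}n_{\vec k}(1-n_{\vec k'})\,\frac{c_sq}{2}\,\frac{(A-B)^2}{c_sq+\omega}.
\end{equation}
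The part linear in $n$ belongs to $E(k)$. We symmetrise the quadratic part and add the energy $-\frac12\chi(\int_{\vec k}g_nn_{\vec k})^2$ gained by the uniform part of $\tilde n$. With $x=\omega/c_sq$ this gives
\begin{eqnarray}
f_{\rm ph}&=&\frac{(A-B)^2}{2(1+x)}+\frac{(A+B)^2}{2(1-x)}-\chi\, g_n(k)g_n(k')\nonumber\\
&=&\left[A^2-\chi\, g_n(k)g_n(k')\right]+\frac{(B+xA)^2}{1-x^2}.
\label{eq:fph}
\end{eqnarray}
The square bracket is $O(q)$. In the shell $|x|\le|k-k'|/2q\le1/2$, and by Eq.~(\ref{eq:AB}) $B=O(|k-k'|/q)+O(q)$. Hence $f_{\rm ph}$ obeys Eq.~(\ref{eq:fbound}). The physical reason is that the momentum exchanged between two fermions on the sphere is perpendicular to their mean momentum, while the superflow is longitudinal.

Higher orders do not change this. A soft phonon loop brings two amplitudes of order $q^{1/2}$, two denominators of order $q$ and the measure $d^3q$, which together give a factor $q^2$. Loops are therefore infrared convergent and continuous in the external momenta. The only discontinuous contributions to the two-fermion kernel come from graphs that fall apart when one phonon line is cut. These give Eq.~(\ref{eq:fph}) with renormalised constants. All the others, together with $K_4$, form a continuous antisymmetric kernel. Its direct and exchange elements cancel at $\vec k'=\vec k$, so it contributes only to $F(q)$. A three-fermion term contains at most one uncompensated denominator $c_sq$. This is integrable over a cap of fixed angle, so the term is $O(\nu^3)$, and terms with more fermions carry further powers of $\nu$. Thus Eqs.~(\ref{eq:landau}) and (\ref{eq:fbound}) hold to all orders of the expansion.

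In Hartree-Fock-Bogoliubov (HFB) theory, where $e(\nu)$ is the minimum over quasi-free states, no expansion is needed. Take any pair potentials with continuous Fourier transforms $V_{ij}(q)$, and a paired solution with continuous real amplitudes $u_k$, $v_k$. Occupying quasiparticle levels changes the momentum distributions of the two species by $u_k^2n_{\vec k}$ and $-v_k^2n_{-\vec k}$, and the pair amplitude by $-u_kv_kn_{\vec k}$. The energy is quadratic in these three functions. So Eq.~(\ref{eq:landau}) holds with no remainder, and
\begin{eqnarray}
f&=&[V_{11}(0)-V_{11}(q)]\,u_k^2u_{k'}^2+[V_{22}(0)-V_{22}(q)]\,v_k^2v_{k'}^2\nonumber\\
&&-\,V_{12}(0)\,(u_k^2v_{k'}^2+v_k^2u_{k'}^2)+2V_{12}(q)\,u_kv_ku_{k'}v_{k'}.
\end{eqnarray}
This function is uniformly continuous on the shell and vanishes at $\vec k'=\vec k$. Hence Eq.~(\ref{eq:fbound}) holds with $C=0$.

We can now state the main result.

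\emph{In a Galilean invariant superfluid with $k_0>0$ that obeys Eqs.~(\ref{eq:landau}) and (\ref{eq:fbound}), the critical mismatch satisfies $\delta_c<\Delta$.}

To prove it, occupy the momenta with $|k-k_0|<p$ that make an angle smaller than $\theta<\pi/2$ with the $z$ axis. Then $\nu\simeq(1-\cos\theta)k_0^2p/2\pi^2$. We let $p\to0$ at fixed $\theta$. The first term of Eq.~(\ref{eq:landau}) is $\Delta\nu+O(\nu p^2)=\Delta\nu+O(\nu^3)$.

The ratio $(k-k')^2/q^2$ is at most one, and it tends to zero with $p$ for any two distinct directions. By dominated convergence its average over the cap tends to zero. For small $p$ we also have $q\le3k_0\theta$. The second term of Eq.~(\ref{eq:landau}) is therefore at most $\frac12F(3k_0\theta)\nu^2+o(\nu^2)$.

Now give every particle of species $i$ the extra momentum $M_i\vec v$. This leaves $N_1$, $N_2$ and the interaction energy unchanged, and it maps quasi-free states to quasi-free states. It adds $\vec v\cdot\vec P+\frac12[\rho+O(\nu)]v^2$ to the energy density. We take $\vec v=-\vec P/\rho$ and use $|\vec P|\ge\nu(k_0-p)\cos\theta$ to obtain
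\begin{equation}
e(\nu)\le\Delta\nu-\frac{\nu^2}{2}\left[\frac{k_0^2\cos^2\theta}{\rho}-F(3k_0\theta)\right]+o(\nu^2).
\label{eq:main}
\end{equation}
The bracket tends to $k_0^2/\rho$ as $\theta\to0$. Fix $\theta$ so that it is positive. Then $e(\nu)<\Delta\nu$ for small $\nu$, and Eq.~(\ref{eq:dc}) completes the proof.

It follows that the fermion gap is still open at the transition. Moreover, there are $\nu_1>0$ and $\eta_1>0$ with $e(\nu_1)\le(\Delta-\eta_1)\nu_1$. Mixing this state with the unpolarised one gives $e(\nu)\le(\Delta-\eta_1)\nu$ for all $\nu\le\nu_1$. In a Sarma state with a thin shell the energy per excess fermion tends to $\Delta$ as $\nu\to0$, so this state is never the ground state below some finite polarisation. The same holds for any other dilute phase of unbound quasiparticles. Either the polarisation jumps at $\delta_c$, or the excess fermions enter in bound structures. The inequality $\delta_c<\Delta$ does not by itself distinguish these two cases.

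The size of $\Delta-\delta_c$ can be controlled near the splitting point. There $E(k)=\Delta+\lambda(k^2-k_0^2)^2$ with $k_0$ small, so that $m^*=1/(8\lambda k_0^2)$. Galilean invariance identifies $\vec J$ with the momentum density of the fermions \cite{SS}. At lowest order in the momenta, antisymmetry leaves one short-range interaction, $g_p\sum_i\partial_i\psi^\dagger\psi^\dagger\psi\,\partial_i\psi$, in which we include the static exchange of density fluctuations. It gives $f=g_pq^2$. This term was dropped in ref.~\cite{SS}, but its energy is of order $k_0^2\nu^2$, like that of the supercurrent. We keep it and define
\begin{equation}
\gamma=\rho g_p,\qquad E_*=\frac{m^*k_0^8}{\pi^2\rho^2}=\frac{k_0^6}{8\pi^2\lambda\rho^2}.
\end{equation}

The states of interest vary over a length $\ell\propto k_0^{-2}$, much larger than $1/k_0$. The exchange term (\ref{eq:fph}), apart from its contribution to $g_p$, is then smaller than the supercurrent energy by a factor $(k_0\ell)^{-2}$, up to a logarithm. On this scale a fermion with momentum near $k_0\vec n$ moves along a straight line $\vec b+t\vec n$, with $\vec b\perp\vec n$. Each line carries a one-dimensional density matrix $0\le\varrho\le1$. To leading order in $k_0$ the grand potential is
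\begin{eqnarray}
\Omega&=&\frac{k_0^2}{4\pi^2}\int d\vec n\int d^2b\;\Trace\left[\left(-\frac{\partial_t^2}{2m^*}+\Delta-\delta\right)\varrho\right]\nonumber\\
&&+\int d^3x\left[\frac{\rho}{2}\vec v_s^2+\vec v_s\cdot\vec J+\frac{\gamma}{\rho}\left(k_0^2\nu^2-\vec J^2\right)\right].
\label{eq:func}
\end{eqnarray}
Here $d\vec n$ is the solid angle, $\nu=(k_0^2/4\pi^2)\int d\vec n\,\varrho_{\vec n}(\vec x)$ and $\vec J=(k_0^3/4\pi^2)\int d\vec n\,\vec n\,\varrho_{\vec n}(\vec x)$, where $\varrho_{\vec n}(\vec x)$ is the density on the line through $\vec x$. For uniform states and $\gamma=0$ this is the functional of ref.~\cite{SS}. The three results that follow are statements about Eq.~(\ref{eq:func}).

An upper bound on $\delta_c$ comes from a planar sheet of excess fermions. Let $\zeta=n_z$, and put one fermion on each line with $\zeta>\zeta_0\geq0$, in the orbital $\sqrt\zeta\,\phi(z)$ with $\phi=(2\ell)^{-1/2}{\rm sech}(z/\ell)$. This is the Slater determinant of the functions $e^{i\vec k\cdot\vec x}\phi(z)$ with $k=k_0$. The number of fermions per unit area is $\sigma=k_0^2(1-\zeta_0^2)/4\pi$. Their directions are weighted with $\zeta\,d\zeta$, so that
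\begin{equation}
\langle\zeta\rangle=\frac23\,\frac{1-\zeta_0^3}{1-\zeta_0^2},\qquad
\langle\zeta^2\rangle=\frac{1+\zeta_0^2}{2}.
\end{equation}
We have $\nu=\sigma\phi^2$ and $J_z=\sigma k_0\langle\zeta\rangle\phi^2$. The choice $\vec v_s=-\vec J/\rho$ is allowed because it is a gradient. Using $\int\phi'^2dz=1/3\ell^2$ and $\int\phi^4dz=1/3\ell$, we find the energy per fermion
\begin{equation}
\Delta+\frac{1+\zeta_0^2}{12m^*\ell^2}-\frac{\sigma k_0^2D}{6\rho\ell},\qquad
D=\langle\zeta\rangle^2-2\gamma\left(1-\langle\zeta\rangle^2\right).
\end{equation}
For $D>0$ the minimum over $\ell$ lies at $1/\ell=m^*\sigma k_0^2D/[\rho(1+\zeta_0^2)]\propto k_0^2$, as anticipated. A dilute stack of sheets then gives
\begin{equation}
\Delta-\delta_c\ \ge\ \frac{(1-\zeta_0^2)^2D^2}{192\,(1+\zeta_0^2)}\,E_*.
\label{eq:sheet}
\end{equation}
Since $D\to1$ as $\zeta_0\to1$, this gives a positive bound for every $\gamma$. For $\gamma=0$ and $\zeta_0=0$ we have $D=4/9$, and the right-hand side is $E_*/972$.

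A lower bound on $\delta_c$, valid for every flow pattern, follows from the sharp Lieb-Thirring inequality \cite{LT}. It states that the negative eigenvalues $-\epsilon_j$ of $-\partial_t^2/2m^*+W(t)$ on a line obey
\begin{equation}
\sum_j\epsilon_j^{3/2}\le\frac{3}{16}\sqrt{2m^*}\int W_-^2\,dt,\qquad W_-=\max(-W,0).
\end{equation}
Put $\eta=\Delta-\delta>0$. For $\epsilon\geq0$ one has $\epsilon-\eta\le2\epsilon^{3/2}/(3\sqrt{3\eta})$, with equality at $\epsilon=3\eta$. Hence, for any $0\le\varrho\le1$,
\begin{equation}
\Trace\left[\left(-\frac{\partial_t^2}{2m^*}+W+\eta\right)\varrho\right]\ge-\frac{\sqrt{2m^*}}{8\sqrt{3\eta}}\int W_-^2\,dt.
\end{equation}
For $\gamma\ge0$ the last term of Eq.~(\ref{eq:func}) is nonnegative, because $|\vec J|\le k_0\nu$, and can be dropped. We take $W=k_0\vec n\cdot\vec v_s$ and use $\int d\vec n\,(\vec n\cdot\vec v_s)_-^2=2\pi v_s^2/3$. This gives
\begin{equation}
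\Omega\ge\left(\frac\rho2-\Lambda\right)\int d^3x\,\vec v_s^2,\qquad
\Lambda=\frac{\sqrt{2m^*}\,k_0^4}{48\pi\sqrt{3\eta}}.
\label{eq:Lam}
\end{equation}

For $\gamma<0$ the last term of Eq.~(\ref{eq:func}) is at least $-|\gamma|k_0^2\nu^2/\rho$. This equals $\rho w^2/4|\gamma|-k_0w\nu$ at $w=2|\gamma|k_0\nu/\rho$. We now take $W=k_0(\vec n\cdot\vec v_s-w)$ and use
\[
(\vec n\cdot\vec v_s-w)_-^2\le(1+s)(\vec n\cdot\vec v_s)_-^2+(1+1/s)w^2,\qquad s=12|\gamma|.
\]
The result is Eq.~(\ref{eq:Lam}) with $\Lambda$ replaced by $(1+12|\gamma|)\Lambda$ and $\vec v_s^2$ by $\vec v_s^2+w^2/2|\gamma|$. In both cases $\Omega\geq0$ once $\eta$ is large enough for the prefactor to be nonnegative. With $\gamma_-=\max(-\gamma,0)$ we obtain
\begin{equation}
\Delta-\delta_c\ \le\ \frac{(1+12\gamma_-)^2}{864}\,E_*.
\label{eq:LT}
\end{equation}

Equations (\ref{eq:sheet}) and (\ref{eq:LT}) show that $\Delta-\delta_c$ is of order $k_0^6$ for every $\gamma$. For $\gamma=0$ they give
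\begin{equation}
\frac{E_*}{972}\le\Delta-\delta_c\le\frac{E_*}{864}.
\end{equation}
The uniform supercurrent of ref.~\cite{SS} sets in at $\Delta-\delta\simeq E_*/1036$, outside this interval. It is therefore not the first polarised state. The argument for a single plane wave in ref.~\cite{SS} rules out modulations of the modulus of the condensate, whereas a sheet modulates its phase.

The region without a Sarma phase is also wider than was found there. Finite-wavelength instabilities of this phase have been studied in mean-field theory \cite{LM}, and here a threshold can be found in closed form. In the Sarma state every line is filled up to a momentum $p$, and $\nu=k_0^2p/\pi^2$. As a trial state, fill each line up to the same energy in the weak potential $k_0\zeta w_0\cos Qz$. The static response of one line is $(m^*/\pi p)\,L(Q|\zeta|/2p)$, where $L(y)=(2y)^{-1}\ln|(1+y)/(1-y)|$. To first order in $w_0$ the contributions of $\zeta$ and $-\zeta$ to $\nu$ cancel, and
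\begin{equation}
J_z=-R\,w_0\cos Qz,\qquad R=\frac{m^*k_0^4}{\pi^2p}\int_0^1\zeta^2L(Q\zeta/2p)\,d\zeta.
\end{equation}
The deformation costs $Rw_0^2/4$ per unit volume. With $\vec v_s=-\vec J/\rho$, the current terms of Eq.~(\ref{eq:func}) contribute $-(1+2\gamma)R^2w_0^2/4\rho$. The state is thus unstable if $(1+2\gamma)R>\rho$. The integral in $R$ equals $1/3$ for a uniform flow but $1/2$ at $Q=2p$. For $\gamma>-1/2$ the Sarma state is therefore unstable whenever
\begin{equation}
\nu<(1+2\gamma)\,\frac{m^*k_0^6}{2\pi^4\rho}.
\end{equation}
For $\gamma=0$ one has $\delta-\Delta=p^2/2m^*$, and this range is $0<\delta-\Delta<E_*/8\pi^2$. Table~\ref{table:split} compares both boundaries with the earlier ones.

\begin{table}[ht]
\caption{Phase boundaries near the splitting point for $\gamma=0$, in the variable $h=(225\pi^2/32)(\delta-\Delta)/E_*$ of ref.~\cite{SS}}
\centering
\begin{tabular}{l c c}\hline\hline
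 & Ref.~\cite{SS} & This work\\ \hline
Onset of polarisation & $h=-0.067$ & $-0.0804<h<-0.0713$\\
Onset of the Sarma phase\quad & $h=0.502$ & $h\ge225/256\simeq0.879$\\ \hline
\end{tabular}
\label{table:split}
\end{table}

The masses enter the main result only through $\rho$ and the dispersion, so it applies equally to mass imbalance and to neutron matter. The condition to be checked is $k_0>0$. For equal masses this holds in the BCS regime and, according to Monte Carlo calculations, at unitarity \cite{CR}. The Luttinger-Ward estimate of the splitting point is $1/p_Fa\simeq0.8$ \cite{FLZ}. For unequal masses the mean-field dispersion with gap parameter $\Delta_0$ gives a guide: $k_0>0$ if $\mu+\beta\Delta_0/\sqrt{1-\beta^2}>0$, where $\beta=(M_1-M_2)/(M_1+M_2)$.

Neither the condition $k_0>0$ nor the transverse directions can be dispensed with. For $k_0=0$ the Fermi energy, of order $\nu^{5/3}$, dominates, and in the BEC limit polarisation does start at $\delta=\Delta$ \cite{SS}. In one dimension the exchanged momentum is parallel to $\vec k$. Equation~(\ref{eq:fph}) then gives $f\to k_0^2/\rho$, which exactly cancels the gain from the boost. This agrees with the Bethe ansatz solution, in which $\delta_c=\Delta$ \cite{Ors}.

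In conclusion, the inequality $\delta_c<\Delta$ found numerically in refs.~\cite{Kri,Boe} does not depend on the truncation. It follows from Galilean invariance and the Pauli principle wherever $k_0>0$. It is rigorous in HFB theory. For the fully interacting system it rests on the validity of the low-energy expansion (\ref{eq:Keff}), which we have assumed rather than constructed from the microscopic Hamiltonian. We have not obtained a new value of $\delta_c/\mu$ at unitarity, and a Sarma phase at finite polarisation is not excluded. The bound (\ref{eq:LT}) does not address a possible earlier transition to the normal state, which lies outside the functional (\ref{eq:func}).

A natural next step is to compute $m^*$, $k_0$ and $\gamma$ from an FRG flow with momentum-dependent fermion vertices. Equations (\ref{eq:sheet}) and (\ref{eq:LT}) would then give numerical bounds near the splitting point. Any truncation that is to describe this region must allow the phase of the pair field to vary in space.

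\end{document}
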